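\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theor}{\sc Theorem}[section]
\newtheorem{theor0}{\sc Theorem}
\newtheorem{utver}[theor]{\sc Assertion}
\newtheorem{sledst}[theor]{\sc Corollary}
\newtheorem{lemma}[theor]{\sc Lemma}
\theoremstyle{definition}
\newtheorem{defin}[theor]{\sc Definition}
\newtheorem{exa}[theor]{\sc Example}
\newtheorem*{rem}{\sc Remark}
\newcommand{\R}{\mathbb R}\newcommand{\Z}{\mathbb Z}\newcommand{\C}{\mathbb C}
\newcommand{\one}{\mathbf 1}\newcommand{\dd}{\mathbf d}\newcommand{\mm}{\mathfrak m}
\newcommand{\cV}{\mathcal V}\newcommand{\cP}{\mathcal P}\newcommand{\cF}{\mathcal F}
\newcommand{\cD}{\mathcal D}\newcommand{\cH}{\mathcal H}\newcommand{\cG}{\mathcal G}
\newcommand{\cT}{\mathcal T}\newcommand{\sT}{\mathsf T}
\DeclareMathOperator{\md}{mod}\DeclareMathOperator{\Ob}{Ob}
\DeclareMathOperator{\Vol}{Vol}\DeclareMathOperator{\Spec}{Spec}

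\begin{document}

\begin{center}{\Large Moduli of singularities and Newton polyhedra}\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

Arnold (\cite{arnold}, Problem 1975-1) proposed to express the discrete invariants of a generic singularity through its Newton polyhedron. These invariants are of two kinds:
\begin{quote}
A) those of the function itself, such as its signature and monodromy;

B) those of its position among nearby functions, such as the number of moduli.
\end{quote}
Much is known about A, also for complete intersections and determinantal singularities (\cite{kouch}, \cite{saito1}, \cite{esterov}). The number of moduli is known for non-degenerate functions of two variables (\cite{kouch}, Proposition 7.2) and for semi-quasihomogeneous functions \cite{varch2}; the general question is discussed in \cite{kerner}. We answer it for all non-degenerate functions of three variables, and for generic functions of any number of variables whose Newton polyhedron is sufficiently divisible.

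Let $f=\sum f_wx^w:(\C^n,0)\to(\C,0)$ have an isolated critical point with Milnor number $\mu$. Its \textit{$\mu$-constant stratum} is the reduced germ, in the base of a versal deformation, formed by the functions with a critical point of Milnor number $\mu$ and critical value $0$. By \cite{gabr}, its codimension is $\mu-\md f$, where $\md f$ is the \textit{number of moduli} (the right modality) of $f$.

The \textit{Newton polyhedron} $\Delta$ is the convex hull of the orthants $w+\R^n_+$ with $f_w\ne0$. We always assume that it meets all coordinate axes; adding high powers of the variables achieves this without changing the singularity. The coefficients $f_w$ on its bounded faces are called \textit{leading}. The germ is \textit{non-degenerate} if, for each bounded face $\Phi$, the polynomial $f^\Phi=\sum_{w\in\Phi}f_wx^w$ has no critical points in $(\C\setminus0)^n$. Let $\nu:\R^n_+\to\R$ be homogeneous of degree one and equal to $1$ on the bounded faces. Inequalities between vectors are coordinatewise.

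\begin{theor0}\label{th1}
The $\mu$-constant stratum of a non-degenerate germ $f:(\C^3,0)\to(\C,0)$ is smooth, and
$$\md f=\#\{c\in\Z^3\,|\,c\geqslant(2,2,2),\ \nu(c)\leqslant2\}-\sum_p\#\{c\in\Z^3\,|\,c\geqslant p,\ \nu(c)\leqslant1\},$$
where $p$ runs over $(1,2,2)$, $(2,1,2)$ and $(2,2,1)$.
\end{theor0}

For $n$ variables, take a generic function with Newton polyhedron $k\Delta$, where $k\geqslant n$ and $\Delta$ is arbitrary. We prove the following.

\textbf{(1)} Up to a smooth factor, its $\mu$-constant stratum is an explicit germ $G$ that depends only on the dual fan of $\Delta$ (Theorem \ref{thn}).

\textbf{(2)} The codimension of the stratum equals the number of lattice points under the Newton polyhedron minus $\dim G$. In particular, the number of moduli is a polynomial in $k$ (Corollary \ref{corpoly}).

\textbf{(3)} For $n=5$ the stratum can be singular (Example \ref{exsing}).

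The difficulty is that a $\mu$-constant deformation may go under the Newton polyhedron and consist of degenerate functions. This was discovered by Altmann (\cite{alt1}, \cite{alt2}), who studied first order equisingular deformations of non-degenerate surfaces by means of toric cohomology. His work is the closest to ours. Families with non-degenerate members are treated in \cite{lms}. The first singular $\mu$-constant stratum is due to Luengo \cite{luengo}; see \cite{stevens} for its relation to non-degenerate functions.

The upper bound in Theorem \ref{th1} relies on the solution of the $\mu$-constant problem for surfaces in the recent preprint \cite{openai}. Results (1)--(3) do not. They start from the bound of Varchenko and Chmutov \cite{vc} for the tangent cone of the stratum, which we apply to obstructions of all orders, in the spirit of semiregularity \cite{bloch} and $T^1$-lifting \cite{ran}. Koszul complexes are used as in infinitesimal Torelli theorems \cite{green}. The germ $G$ is a local analogue of the deformation space of a complete toric variety, which may be obstructed by \cite{it}.

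Section \ref{s1} contains the precise statements, Section \ref{s2} the toric computations, and Section \ref{s3} the deformation theory. Throughout the proofs, $n\geqslant3$ and $f$ is a polynomial, as finite determinacy allows.

\section{Formulas for the number of moduli}\label{s1}

\subsection{Lattice points and dual fans}\label{ssstate}

Let $\one_I$ be the indicator vector of $I\subset\{1,\ldots,n\}$, and $\one=(1,\ldots,1)$. Put
$$\ell=\#\{a\in\Z^n_+\,|\,\nu(a)<1\},$$
$$m=\sum_I(-1)^{|I|}\,\#\{c\in\Z^n\,|\,c\geqslant2\cdot\one-\one_I,\ \nu(c)\leqslant n-1-|I|\}.$$
For $n=2$, the number $m$ is Kouchnirenko's number of moduli. For $n=3$, it is the number in Theorem \ref{th1}.

Put $\Delta_\varepsilon=\Delta\cap\{a\geqslant\varepsilon\one\}$. Subdivide the dual fan of $\Delta_\varepsilon$, for a small $\varepsilon>0$, into a simplicial fan $\Sigma$ without adding rays. This construction involves only the dual fan of $\Delta$. The rays of $\Sigma$ are generated by the coordinate covectors $e_1,\ldots,e_n$ and the inner normals $v$ of the bounded facets.

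We regard $\Sigma$ as a triangulation of the simplex $\Pi$ with vertices $e_1,\ldots,e_n$. For $u\in\Z^n$, let $N_{i,u}$ be the full subcomplex on the vertices $v$ with $v(u)<0$ and the vertices $e_j$ with $u_j<-\delta_{ij}$. The numbers
$$h^j=\sum_{i=1}^n\sum_{u\in\Z^n}\dim H^j(N_{i,u},\,N_{i,u}\cap\partial\Pi;\,\C),\qquad 0\leqslant j\leqslant n-3,$$
are finite. In Subsection \ref{ssstruct} we attach to $\Sigma$ a formal germ $G$, whose tangent and obstruction spaces have dimensions $h^0$ and $h^1$ (for $n=3$, put $h^1=0$).

\begin{theor}\label{thn}
Let $f$ be a non-degenerate germ in $n\geqslant3$ variables with Newton polyhedron $\Delta$.

1) If all non-zero coordinates of the vertices of $\Delta$ are at least $n$, then
$$\md f\ \geqslant\ \mu-\ell+\dim G\ =\ m+\dim G-\sum_{j=0}^{n-3}(-1)^jh^j.$$

2) Suppose that the coordinates of each vertex of $\Delta$ have greatest common divisor at least $n$. If the leading coefficients of $f$ lie in a certain non-empty Zariski open set, then equality holds. Moreover, the completion of the $\mu$-constant stratum and $G_{\rm red}$ become isomorphic after multiplication by smooth germs.
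\end{theor}

The proof is given in Subsection \ref{ssproofs}. In the setting of Part 2, if $h^j=0$ for $j>0$, then the stratum is smooth and $\md f=m$.

\begin{sledst}\label{corpoly}
For every $\Delta$, the number of moduli of a generic germ with Newton polyhedron $k\Delta$ is a polynomial in $k$ for $k\geqslant n$. Its leading term is $(n!-1)\Vol(\R^n_+\setminus\Delta)\,k^n$.
\end{sledst}

Indeed, $G$ does not depend on $k$, while $\mu$ and $\ell$ are polynomials in $k$ by the theorems of Kouchnirenko and Ehrhart.

\begin{rem}
For $n\geqslant4$, I do not know whether divisibility and general position can be dropped from Part 2. They are used only in Assertion \ref{faith}.
\end{rem}

\subsection{Examples}

\begin{exa}
For Altmann's function $x^5+y^6+z^5+y^3z^2$ we have $\mu=68$, and Theorem \ref{th1} gives $\md f=35-3=32$. The monomials in $\Delta$ account for only $31$ moduli. The last one is represented by Altmann's degenerate family $x^5+y^6+z^5+y(yz+tx^2)^2$.
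\end{exa}

\begin{exa}\label{exsing}
Let $\Delta=\{a\in\R^5_+\,|\,v_j(a)\geqslant L,\ j=0,\ldots,4\}$, where $v_0=(6,6,2,2,2)$,
$$v_1=(7,6,3,1,2),\quad v_2=(7,7,2,3,1),\quad v_3=(7,6,1,3,2),\quad v_4=(7,7,2,1,3),$$
and $L$ is a sufficiently divisible integer. Then a generic germ with Newton polyhedron $\Delta$ has a singular $\mu$-constant stratum. This is proved in Subsection \ref{ssproofs}.
\end{exa}

\section{Polar parts on a toric modification}\label{s2}

\subsection{Admissible fans}

Consider a simplicial subdivision $\Sigma$ of the positive orthant of $(\R^n)^*$. Let its rays be generated by $e_1,\ldots,e_n$ and by a non-empty set $\cV$ of rational covectors with positive coordinates. From now on $\nu(a)=\min_{v\in\cV}v(a)$, and $\ell$ and $m$ refer to this function. Let $\psi_\varepsilon$ be linear on the cones of $\Sigma$, with $\psi_\varepsilon(e_i)=\varepsilon$ and $\psi_\varepsilon(v)=1$ for $v\in\cV$.

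Let $Y\to\C^n$ be the corresponding toric modification, $E$ the reduced preimage of the origin, and $U_\sigma\subset Y$ the affine piece of a cone $\sigma$. Then $U_\sigma\setminus E=\Spec R_\sigma$, where $R_\sigma=\C[x][x_i^{-1}\,|\,e_i\notin\sigma]$.

Choose a positive integer $M$ such that $M\cV$ consists of integer covectors. For a maximal cone $\sigma$, the substitution
$$x^u=\prod_{e_i\in\sigma}y_i^{u_i}\prod_{v\in\sigma}y_v^{Mv(u)}$$
defines a \textit{chart} $\C^n\to U_\sigma$. It is the quotient by a finite abelian group, which acts freely outside the zeros of $y_E=\prod_{v\in\sigma}y_v$. Put $\theta_i=x_i\partial/\partial x_i$, and put $y_i=1$ for $e_i\notin\sigma$. If $\nu\geqslant1$ on the support of $f$, then $\theta_if=y_E^My_ig_i$ with polynomials $g_i(y)$.

\begin{defin}
The fan $\Sigma$ is \textit{admissible} for $f$ if $\psi_0$ and $\psi_1$ are concave, $\nu\geqslant1$ on the support of $f$, and $g_1,\ldots,g_n,y_E$ have no common zeros in any chart.
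\end{defin}

\begin{lemma}\label{exist}
Let $f$ be non-degenerate. Let $\Sigma$ be a simplicial subdivision, without new rays, of the dual fan of $\Delta_\varepsilon$, and normalize each $v\in\cV$ to be $1$ on its facet. Then $\Sigma$ is admissible in each of the following cases.

1) All non-zero coordinates of the vertices of $\Delta$ are at least $n$, and $\varepsilon$ is small.

2) We have $n=3$, the point $\one$ is not interior to $\Delta$, and $\varepsilon<1$ is close to $1$.
\end{lemma}

\textsc{Proof.} On a maximal cone, $\psi_\varepsilon$ is the evaluation at some point $p\in\R^n$. It is concave if all these points satisfy $p\geqslant\varepsilon\one$ and $\nu(p)\geqslant1$.

Call a cone $\tau$ \textit{ordinary} if some $w\in\Delta$ has $w_i=0$ for $e_i\in\tau$ and $v(w)=1$ for $v\in\tau$. An ordinary maximal cone passes the concavity test for $\psi_0$. If $\tau$ is ordinary and meets $\cV$, then these points $w$ form a bounded face $\Phi$. Consider the stratum of a chart on which exactly the coordinates labelled by the rays of $\tau$ vanish. There $g_i$ is a monomial times $\theta_if^\Phi$ for $e_i\notin\tau$, while $\theta_if^\Phi=0$ for $e_i\in\tau$. So the $g_i$ have no common zeros on this stratum.

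1) All cones are ordinary, and only $\psi_1$ remains to be checked. A vertex of $\Delta_\varepsilon$ has the form $w+\varepsilon r$, where $w$ is a vertex of $\Delta$. Let $\Phi$ be the smallest face of $\Delta$ containing it, and let $I$ be the set of its coordinates equal to $\varepsilon$. Then $|I|\leqslant n-1$, and $w$ is the only point of $\Phi$ whose $I$-coordinates vanish.

Write $r=\sum\kappa_{w'}(w'-w)$ with $\kappa_{w'}\geqslant0$, summing over the other vertices of $\Phi$. Adding the $I$-coordinates gives $n\sum\kappa_{w'}\leqslant n-1$. Hence $w+r\in\Phi$ and $w+r\geqslant w/n$. Also, $r_i\geqslant1$ whenever $w_i=0$. Thus $w+r\geqslant\one$.

2) The dual fan of $\Delta_\varepsilon$ is constant for $\varepsilon$ near $1$, so $\psi_1$ is concave as a limit of support functions. Define $\Phi$ and $I$ for a vertex of $\Delta_\varepsilon$ as before; here $|I|\leqslant2$. If $|I|\leqslant1$, the dual cone of the vertex is ordinary, because $\Phi$ has integer vertices.

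The remaining case is, up to renumbering, that $I=\{1,2\}$ and $\Phi$ misses the third axis. Then $\Phi$ has a vertex with $a_1+a_2<2$, say $q=(1,0,q_3)$, and a vertex $p=(0,p_2,p_3)$ with $p_2\geqslant1$. It also contains a segment in the plane $a_1=a_2$, so it is a facet. The dual cone $\sigma$ is therefore spanned by $e_1,e_2$ and the normal $v$ of $\Phi$. Its proper faces containing $v$ are ordinary, and $g_1(0)=f_q\ne0$ in its chart.

On $\sigma$, the function $\psi_0$ is the evaluation at $(0,0,1/v_3)$. So we need $v'_3\geqslant v_3$ for all $v'\in\cV$. Take $r\in\Delta_\varepsilon$ with $v'(r)=1$, and write $r=\alpha p+\beta q+(0,0,\gamma)$. Then $\alpha,\beta>0$ and $\alpha+\beta\geqslant\varepsilon(1+1/p_2)>1$. From $v'(r)=1\leqslant v(r)$ we get $\gamma v'_3\leqslant1-\alpha-\beta\leqslant\gamma v_3$. Hence $\gamma<0$ and $v'_3\geqslant v_3$. $\Box$

Below, $\Sigma$ is admissible for $f$.

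\subsection{Cohomology of polar parts}

Functions $x^u$, polyvector fields $x^u\bigwedge_{i\in I}\theta_i$ and forms $x^u\bigwedge_{i\in I}dx_i/x_i$ are given the \textit{weight} $u$. A tensor field regular on $U_\sigma\setminus E$ has \textit{order $\geqslant\beta$ on $\sigma$} if $v(u)\geqslant\beta$ for all its weights $u$ and all $v\in\cV\cap\sigma$. The quotients by such fields form sheaves on $Y$ supported on $E$. We use the following ones:
\begin{quote}
$\cP_p$: $p$-vector fields modulo those of order $\geqslant1-p$;

$\cF^p_\beta$: $p$-forms modulo those of order $\geqslant\beta$.
\end{quote}
They are direct sums of sheaves $Q_{\dd,\beta}$, where $Q_{\dd,\beta}(U_\sigma)$ is the span of the $x^u$ with $u_i\geqslant d_i$ for $e_i\in\sigma$, modulo those of order $\geqslant\beta$. Here $\dd=-\one_I$ for polyvectors and $\dd=\one_I$ for forms, with $|I|=p$.

Given $u$, call a vertex $e_i$ \textit{bad} if $u_i<d_i$, and a vertex $v$ \textit{bad} if $v(u)<\beta$. Let $N$ and $N'$ be the full subcomplexes of $\Pi$ on the bad vertices and on the other (\textit{good}) vertices. The weight $u$ part of $Q_{\dd,\beta}(U_\sigma)$ is $H^0(N\cap\sigma,N\cap\sigma\cap\partial\Pi)$, and this pair of faces has no higher cohomology. So the \v Cech complex and Alexander duality give
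\begin{equation}\label{eqcoh}
H^j(Q_{\dd,\beta})_u=H^j(N,N\cap\partial\Pi)=\widetilde H_{n-2-j}(N'),
\end{equation}
where $\widetilde H_{-1}(\varnothing)=\C$. In particular, $h^j=\dim H^j(\cP_1)$. These numbers are finite, because $H^j(\C^n\setminus0,\mathcal O)=0$ for $0<j<n-1$, and coherent sheaves on $Y$ have finite-dimensional higher cohomology.

\begin{lemma}\label{contr}
Let $\chi$ be a convex function on $\Pi$, linear on simplices, and let $\Phi$ be a proper or empty face of $\Pi$. Put $C=\{\chi<0\}\cup(\{\chi=0\}\setminus\Phi)$. Then the full subcomplex $K$ on the vertices lying in $C$ is empty or contractible.
\end{lemma}

\textsc{Proof.} The set $C$ is convex, contains $K$, and misses the full subcomplex $K'$ on the other vertices. Since $\chi\leqslant0$ on $K$ and $\chi\geqslant0$ on $K'$, the straight line deformation retraction of $\Pi\setminus K'$ onto $K$ preserves $C$. $\Box$

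\begin{lemma}\label{coh}
1) The space $H^{n-1}(Q_{\dd,\beta})$ is a quotient of $H^{n-1}(\C^n\setminus0,x^{\dd}\mathcal O)$. The monomials for which all vertices are bad form its basis, and the others map to zero.

2) The space $H^0(\cF^p_\beta)$ consists of polynomial $p$-forms modulo those of order $\geqslant\beta$ on all cones, and $H^j(\cF^p_\beta)=0$ for $0<j<n-1$.

3) If $I\ne\varnothing$ and $\beta\leqslant-1$, then $H^j(Q_{-\one_I,\beta})=0$ for $j<n-1$.

4) $H^{n-2}(\cP_1)=0$.
\end{lemma}

Parts 2 and 3 are variants of known toric vanishing theorems, cf. \cite{mustata}.

\textsc{Proof.} Part 1 follows from (\ref{eqcoh}).

2) Put $\chi=u+\delta(\one-2\dd)-\beta'\psi_0$, where $\beta'$ is slightly less than $\beta$ and $0<\delta\ll\beta-\beta'$. This function is negative at the bad vertices and positive at the good ones.

If $\beta>0$, then $\chi$ is convex, so $N$ is empty or contractible. The set $N\cap\partial\Pi$ is empty, a face, or all of $\partial\Pi$. Thus cohomology in degrees below $n-1$ occurs only in degree $0$, and exactly for $u\geqslant\dd$ with $\nu(u)<\beta$.

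If $\beta\leqslant0$, then $-\chi$ is convex, so $N'$ is empty or contractible, and there is no cohomology below degree $n-1$. In this case all polynomial forms have order $\geqslant\beta$.

3) Apply Lemma \ref{contr} to $\chi=-u-\psi_1+(\beta+1)\psi_0$ and the face spanned by the $e_i$ with $i\notin I$. Then $K=N'$.

4) Let $\dd=-\one_{\{i\}}$ and $\beta=0$. The good vertices are those where $u$ is non-negative, together with $e_i$ if $u_i=-1$. By Lemma \ref{contr}, the former span an empty or contractible complex. If it is not empty, it contains some $e_j$, and $e_j$ is equal or adjacent to $e_i$. Thus $\widetilde H_0(N')=0$. $\Box$

\subsection{Koszul complexes}

Contraction with $df$ and multiplication by $df$ define complexes of sheaves
\begin{equation}\label{eqkos}
0\to\cP_n\to\ldots\to\cP_0\to0,\qquad 0\to\cF^0_{\beta-n}\to\ldots\to\cF^n_\beta\to0.
\end{equation}
Both are exact. Indeed, in a chart each of them is an isotypic component of the Koszul complex of $g_1,\ldots,g_n$ on the module $\C[y][y_E^{-1}]/\C[y]$. Some combination of the $g_i$ equals $1$ modulo $y_E$, and therefore acts invertibly on this module.

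Let $\Ob$ be the first hypercohomology of $\cP_1\to\cP_0$, with $\cP_1$ in degree $0$. Its elements are represented by pairs $(g_\sigma,\xi_{\sigma\tau})$, where $g$ is a $0$-cochain of $\cP_0$, $\xi$ is a $1$-cocycle of $\cP_1$, and $g_\sigma-g_\tau=\xi_{\sigma\tau}f$. The coboundaries are the pairs $(\xi_\sigma f,\xi_\sigma-\xi_\tau)$.

\begin{lemma}\label{ob}
1) The map $H^0(\cP_1)\to H^0(\cP_0)$ is injective.

2) $\Ob=\ker\bigl(H^{n-1}(\cP_n)\to H^{n-1}(\cP_{n-1})\bigr)$.

3) $m=\mu-\ell+\sum_{j=0}^{n-3}(-1)^jh^j$.
\end{lemma}

\textsc{Proof.} The complex $\cP_1\to\cP_0$ is quasi-isomorphic to $\cP_n\to\ldots\to\cP_2$, with $\cP_2$ in degree $0$. By Lemma \ref{coh}(3), the terms of the latter have cohomology only in degree $n-1$. This gives Parts 1 and 2.

The Koszul complex of the partial derivatives of $f$ on $H^{n-1}(\C^n\setminus0,\mathcal O)$ has homology only in degree $n$, of dimension $\mu$, by local duality. By Lemma \ref{coh}(1), it maps onto $H^{n-1}(\cP_\bullet)$. The kernel is spanned by the $x^{-c}\bigwedge_{i\notin I}\theta_i$, where $(I,c)$ runs over the pairs counted in $m$. Hence
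$$\sum_p(-1)^{n-p}\dim H_p\bigl(H^{n-1}(\cP_\bullet)\bigr)=\mu-m.$$
The only other non-zero cohomology groups of the sheaves $\cP_p$ are $H^0(\cP_0)$, of dimension $\ell$, and $H^j(\cP_1)$ for $j\leqslant n-3$. The hypercohomology of $\cP_\bullet$ vanishes, so $\ell-\sum(-1)^jh^j-(\mu-m)=0$. $\Box$

Write $dx/x=\bigwedge_idx_i/x_i$. Let $W(\beta)$ be the cokernel of $H^0(\cF^{n-1}_{\beta-1})\to H^0(\cF^n_\beta)$. Since $H^1(\cF^{n-1}_{\beta-1})=0$, it is the first hypercohomology of $\cF^{n-1}_{\beta-1}\to\cF^n_\beta$. For a lattice point $a\geqslant\one$, contraction with $x^adx/x$ maps the first complex (\ref{eqkos}), up to signs, to the second one with $\beta=\nu(a)+1$. This gives a map $\Ob\to W(\nu(a)+1)$.

\begin{utver}\label{faith}
Let $\Delta$ be as in Theorem \ref{thn}(2), and $\Sigma$ as in Lemma \ref{exist}(1). For generic leading coefficients, no non-zero element of $\Ob$ is killed by all these maps.
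\end{utver}

\textsc{Proof.} By Lemmas \ref{coh}(1) and \ref{ob}(2), an element of $\Ob$ is a finite sum $\sum\eta_cx^{-c}\theta_1\wedge\ldots\wedge\theta_n$ over $c\geqslant2\cdot\one$ with $\nu(c)>n-1$. It satisfies the vector equations
\begin{equation}\label{eqA}
\sum_wf_w\,\eta_{b+w}\,w=0\qquad\mbox{for }b\geqslant2\cdot\one,\ \nu(b)>n-2.
\end{equation}
If it is killed by $x^adx/x$, then $\sum\eta_cx^{a-c}$ vanishes in $H^{n-1}(\cF^0_{\nu(a)+1-n})$, by naturality of the connecting maps of (\ref{eqkos}). So we may assume that
\begin{equation}\label{eqB}
\eta_{a+b}=0\qquad\mbox{for }a,b\geqslant\one,\ \nu(a)+\nu(b)>n-1.
\end{equation}

The colength of $(\theta_1f,\ldots,\theta_nf)$ is $n!\Vol(\R^n_+\setminus\Delta)$ (\cite{kouch}; cf. \cite{esterov}, Theorem 1). So this ideal contains a fixed power of the maximal ideal, and (\ref{eqA}) bounds the support of $\eta$ in terms of $\Delta$.

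Let $\gamma$ be the maximum of $\nu$ on this support. The $\eta_c$ with $\nu(c)=\gamma$ satisfy (\ref{eqB}), and also the equations (\ref{eqA}) for $\nu(b)=\gamma-1$ with the terms $\nu(b+w)>\gamma$ omitted. There are finitely many such linear systems, and they involve only leading coefficients. It suffices to find one choice of coefficients for which they have no non-zero solutions.

Assign generic heights $\kappa_w$ to the vertices of $\Delta$. They define a regular triangulation of the bounded faces, and a function $\kappa$ on $\R^n_+$ that is linear on the cones over its simplices. If $\nu(b+w)=\nu(b)+1$, then $\kappa(b+w)\leqslant\kappa(b)+\kappa_w$, with equality exactly when $b$ and $w$ lie in one such cone. Put $f_w=\varepsilon^{\kappa_w}$ at the vertices and $f_w=0$ elsewhere. Replace $\eta_c$ by $\varepsilon^{-\kappa(c)}\eta_c$, multiply the equation for $b$ by $\varepsilon^{\kappa(b)}$, and let $\varepsilon\to0$. Then (\ref{eqA}) becomes
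\begin{equation}\label{eqC}
\sum\eta_{b+w}\,w=0,
\end{equation}
where $w$ runs over the vertices that share a simplicial cone with $b$. By semicontinuity of rank, it is enough to treat this limit system.

Suppose it has a non-zero solution. Choose $c=\sum_{w\in\tau}\lambda_ww$ with $\eta_c\ne0$ and all $\lambda_w>0$, such that the simplex $\tau$ is as large as possible.

If some $\lambda_w>1+1/n$, then $b=c-w\geqslant2\cdot\one$, because the non-zero coordinates of $w$ are at least $n$. By maximality of $\tau$, only vertices of $\tau$ contribute to (\ref{eqC}). They are linearly independent, so $\eta_c=0$, a contradiction.

Thus all $\lambda_w\leqslant1+1/n$. Put $\Lambda=\{w\,|\,\lambda_w>1/n\}$. Then $n-1<\gamma\leqslant|\Lambda|+1$, so $|\Lambda|\geqslant n-1$. Let $w^\circ$ be the primitive vector on the ray of $w$; it is at most $w/n$. We define a lattice point $a$ as follows.

If $\Lambda$ lies in no coordinate hyperplane, put $a=\sum_\Lambda w^\circ$. Otherwise $\Lambda$ spans a hyperplane $\{a_i=0\}$, we have $\tau=\Lambda\cup\{z\}$, and $\lambda_zz_i=c_i\geqslant2$. In this case choose $k_w\in(0,1]$ so that $a=z/z_i+\sum_\Lambda k_ww^\circ$ is a lattice point.

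In both cases $a$ and $c-a$ have positive coordinates and lie in the cone over $\tau$. So $\nu(a)+\nu(c-a)=\gamma$, and $\eta_c=0$ by (\ref{eqB}), again a contradiction. $\Box$

\section{Toric structures}\label{s3}

\subsection{The germ $G$}\label{ssstruct}

Let $(A,\mm)$ be a local Artin $\C$-algebra. An $A$-automorphism of $A\otimes R_\sigma$ that is trivial modulo $\mm$ is the exponential of a vector field with coefficients in $\mm\otimes R_\sigma$. The fields of order $\geqslant0$ on $\sigma$ give a subgroup $K_\sigma$. It preserves the orders of all tensor fields on $\sigma$.

\begin{defin}
A \textit{toric structure} over $A$ is a collection of cosets $K_\sigma\varphi_\sigma$ of such automorphisms, one for each maximal cone, with $\varphi_\sigma\varphi_\tau^{-1}\in K_{\sigma\cap\tau}$. A tensor field $\omega$ has \textit{order $\geqslant\beta$} for this structure if $\varphi_\sigma(\omega)$ has order $\geqslant\beta$ on $\sigma$ for all $\sigma$. The set of toric structures over $A$ is denoted by $G(A)$.
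\end{defin}

Each coset has a unique representative $\exp\xi$ in which no monomial of $\xi$ has order $\geqslant0$. Hence the functor $G$ commutes with fibre products. Its tangent space is $H^0(\cP_1)$, so it is pro-representable by Schlessinger's criterion. Its equations are obtained by expanding the conditions $\varphi_\sigma\varphi_\tau^{-1}\in K_{\sigma\cap\tau}$ by the Campbell--Hausdorff formula.

If we lift the $\varphi_\sigma$ along a small extension of $A$, the failure of these conditions is a $1$-cocycle of $\cP_1$. Its class is the obstruction to lifting the structure. In particular, $G$ is smooth for $n=3$ by Lemma \ref{coh}(4).

Given a toric structure, let $C^p_\beta$ be the module of polynomial $p$-forms over $A$ modulo those of order $\geqslant\beta$. The sheaves $\cP_{p,A}$ and $\cF^p_{\beta,A}$ are defined as before, using the new orders.

\begin{lemma}\label{flat}
1) The module $C^p_\beta$ is free of finite rank and commutes with base change. It equals $H^0(\cF^p_{\beta,A})$, and $H^1(\cF^p_{\beta,A})=0$.

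2) Let $F\in A[x]$ reduce to $f$ and have order $\geqslant1$. Then the complex $0\to C^0_{\beta-n}\to\ldots\to C^n_\beta$ with differential $dF\wedge$ is exact except at the last term. The cokernel $W_A(\beta)$ there is free and reduces to $W(\beta)$.
\end{lemma}

\textsc{Proof.} 1) The \v Cech complex of $\cF^p_{\beta,A}$ consists of free $A$-modules. Its reduction has $H^1=0$ by Lemma \ref{coh}(2). By induction on length, so does its tensor product with any finite $A$-module. Hence $H^0$ is flat and commutes with base change. Polynomial forms map onto it by Nakayama's lemma.

2) It suffices to check exactness modulo $\mm$. There it follows from the exactness of (\ref{eqkos}) and the vanishing in Lemma \ref{coh}(2). $\Box$

Let $B$ be the space of polynomials of degree at most a large number. It is the base of a versal deformation of $f$. Let $S\subset(B,f)$ be the $\mu$-constant stratum, and $\widehat S$ its completion. Let $\cD(A)$ be the set of pairs consisting of a toric structure and a polynomial $F\in f+\mm\otimes B$ of order $\geqslant1$.

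\begin{utver}\label{lower}
The germ $\cD$ is the product of $G$ and a smooth germ of dimension $\dim B-\ell$. It is a closed formal subscheme of $(B,f)$, and $\cD_{\rm red}\subset\widehat S$.
\end{utver}

\textsc{Proof.} The $\ell$ monomials with $\nu<1$ form a basis of $C^0_1$. So, for a given structure, the other coefficients of $F$ can be deformed freely and determine $F$. This gives the product decomposition. The map $\cD\to B$ is injective on tangent spaces by Lemma \ref{ob}(1), so it is a closed embedding.

For large $\beta$, the space $W(\beta)$ is the local Jacobian module $\Omega^n/df\wedge\Omega^{n-1}$. Then $W_A(\beta)$ is free of rank $\mu$, and so it is the whole local Jacobian module of $F$. The form $F^kdx$ has order $\geqslant k$. Thus $F^k$ lies in the Jacobian ideal of $F$ for some $k$ independent of $A$.

This condition defines an analytic subspace of $(B,f)$ whose completion contains $\cD$. At its points, all critical values near the origin are zero. By the non-splitting theorem of Gabrielov, Lazzeri and L\^e (see \cite{gabr}), there is then only one critical point. So the reduction of this subspace is $S$. $\Box$

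\subsection{Orders and the $V$-filtration}

In this subsection and the next, $\Sigma$ is as in Lemma \ref{exist}(1). Let $F(x,t)$ be a holomorphic arc in $S$, with $F(x,0)=f$ and with the critical point at $x=0$ for all $t$.

Let $\cH=\Omega^n/dF\wedge d\Omega^{n-2}$ be its Brieskorn module, where $\Omega^p$ denotes germs of forms in $x$ depending holomorphically on $t$. The injective operator $\hbar[d\eta]=[dF\wedge\eta]$ has cokernel $\Omega_F=\Omega^n/dF\wedge\Omega^{n-1}$. The Gauss--Manin system $\cG=\cH[\hbar^{-1}]$ carries the operators
$$\sT[\omega]=\hbar^{-1}[F\omega],\qquad \nabla_t[\omega]=[\partial_t\omega]-\hbar^{-1}[\partial_tF\,\omega],$$
with $\sT\hbar=\hbar(\sT+1)$. It also carries the decreasing $V$-filtration by $\C\{t\}$-submodules, which specializes to that of $f$. We use three known facts.

(V1) We have $\cH\subset V^0$ and $\hbar V^\alpha=V^{\alpha+1}$. Each $V^\alpha$ is stable under $\sT$ and $\nabla_t$. Each element of $\cG/V^\alpha$ is killed by a polynomial in $\sT$ whose roots are less than $\alpha$ (see \cite{saito2}).

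(V2) The module $\cG/(\cH+V^\alpha)$ has no $t$-torsion. This expresses the constancy of the spectrum, which makes the rank of $\cH\to\cG/V^\alpha$ the same in all fibres (\cite{varch1}, \cite{saito2}).

(V3) For $t=0$, the image of $\cH\cap V^\alpha$ in $\Omega_f$ is spanned by the forms $x^adx/x$ with $a\geqslant\one$ and $\nu(a)\geqslant\alpha$ (\cite{saito1}, \cite{vk}).

\begin{lemma}\label{hodge}
Let $A=\C[t]/t^k$, and suppose that $F$ has order $\geqslant1$ for a toric structure over $A$. If a polynomial $n$-form $\omega$ over $A$ has order $\geqslant\alpha$, then $\partial_tF\,\omega=0$ in $W_A(\alpha+1)$.
\end{lemma}

\textsc{Proof.} Let $V^\alpha_A$ be the image of $V^\alpha$ in $\cG/t^k\cG$. We first show that forms of order $\geqslant\alpha$ have classes in $V^\alpha_A$.

\textit{Step 1: this holds up to a bounded shift.} Choose $\delta\geqslant0$ such that $W_A(\beta)=\Omega_F/t^k\Omega_F$ for $\beta\geqslant\delta$. We claim that $[\omega]\in V_A^{\beta-\delta}$ if $\omega$ has order $\geqslant\beta$. For $\beta\leqslant\delta$ this follows from $\cH\subset V^0$.

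For $\beta>\delta$, the form vanishes in $W_A(\beta')$ for all $\beta'\geqslant\delta$. So $\omega=dF\wedge\eta+\omega'$, where $\omega'$ has arbitrarily high order. By the exactness in Lemma \ref{flat}(2), we can take $\eta$ of order $\geqslant\beta-1$. Then $[\omega]=\hbar[d\eta]+[\omega']$. The first term lies in $V_A^{\beta-\delta}$ by induction. The form $\omega'$ lies in a high power of the Jacobian ideal, so $[\omega']$ is divisible in $\cH/t^k\cH$ by a high power of $\hbar$. This proves the claim.

\textit{Step 2: removing the shift.} By Lemma \ref{flat}(1), each $x^adx/x$ with $a\geqslant\one$ lifts to a form $\omega_a$ of order $\geqslant\nu(a)$. The lifts with $\nu(a)\geqslant\beta$ span the forms of order $\geqslant\beta$. Let $L^\beta$ be the $A$-span of the $\hbar^j[\omega_a]$ with $j\in\Z$ and $j+\nu(a)\geqslant\beta$. By Step 1, $L^\beta\subset V_A^{\beta-\delta}$.

Let $\beta=\nu(a)$, and pick $v\in\cV$ with $v(a)=\beta$. Lift the contraction of $x^adx/x$ with $\sum v_i\theta_i$ to a form $\eta$ of order $\geqslant\beta$. From $\sT[\omega_a]=[d\eta]+\hbar^{-1}[F\omega_a-dF\wedge\eta]$ we obtain
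$$(\sT-\beta)[\omega_a]\equiv\sum_w\bigl(1-v(w)\bigr)f_w\,\hbar^{-1}[\omega_{a+w}]\pmod{tL^\beta}.$$
In a non-zero term, $v(w)>1$. So either $\nu(a+w)>\beta+1$, or the minimum defining $\nu$ is attained by fewer covectors at $a+w$ than at $a$. Hence $\sT-\beta$ is nilpotent on $L^\beta/L^{>\beta}$, and the same holds for every real $\beta$ by $\sT\hbar=\hbar(\sT+1)$.

The filtration $L$ is discrete. Therefore a polynomial in $\sT$ with roots $\geqslant\alpha$ maps $L^\alpha$ into $L^{\alpha+\delta}\subset V^\alpha_A$. By (V1), $L^\alpha\subset V^\alpha_A$.

\textit{Step 3.} By Step 2 and (V2), the class of a form $\omega$ of order $\geqslant\alpha$ is the reduction of some $[\tilde\omega]\in\cH\cap V^\alpha$. By (V1),
$$[\partial_tF\,\tilde\omega]-\hbar[\partial_t\tilde\omega]=-\hbar\nabla_t[\tilde\omega]\in\cH\cap V^{\alpha+1}.$$
So $\partial_tF\,\tilde\omega$ lies in the image $V'$ of $\cH\cap V^{\alpha+1}$ in $\Omega_F$. The quotient $\Omega_F/V'$ embeds in $\cG/(\hbar\cH+V^{\alpha+1})$, so $V'$ is a direct summand by (V2).

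Forms of order $\geqslant\alpha+1$ lie in $V'/t^kV'$, again by Step 2 and (V2). They span it modulo $t$ by (V3), so they span it by Nakayama's lemma. Thus $V'$ maps to zero in $W_A(\alpha+1)$. $\Box$

\subsection{Toric structures on $\mu$-constant deformations}

\begin{theor}\label{upper}
Under the assumptions of Assertion \ref{faith}, we have $\widehat S=\cD_{\rm red}$.
\end{theor}

\textsc{Proof.} By Artin approximation, a formal function that vanishes on all holomorphic arcs in $S$ vanishes on $\widehat S$. In view of Assertion \ref{lower}, it suffices to show that each such arc $F(x,t)$ lies in $\cD$. Translations of $x$ preserve $\cD$, so we may put the critical point at the origin.

Suppose that $F$ has order $\geqslant1$ for a structure $(\varphi_\sigma)$ over $A=\C[t]/t^k$. We extend the structure to $\C[t]/t^{k+1}$, keeping this property. For arbitrary lifts $\tilde\varphi_\sigma$ we have
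\begin{equation}\label{eqlift}
\tilde\varphi_\sigma(F)=t^kg_\sigma+(\mbox{order}\geqslant1),\qquad
\tilde\varphi_\sigma\tilde\varphi_\tau^{-1}\in(1+t^k\xi_{\sigma\tau})K_{\sigma\cap\tau}.
\end{equation}
The pair $(g_\sigma,\xi_{\sigma\tau})$ represents a class $o\in\Ob$. If the pair is the coboundary of $(\xi_\sigma)$, then the automorphisms $(1-t^k\xi_\sigma)\tilde\varphi_\sigma$ give the required extension. So we must prove that $o=0$.

Differentiation $\partial_t$ maps $\C[t]/t^{k+1}$ to $A$, and $\zeta_\sigma=\varphi_\sigma^{-1}\partial_t\tilde\varphi_\sigma-\partial_t$ is a vector field over $A\otimes R_\sigma$. Differentiating (\ref{eqlift}), we get
$$\partial_tF+\zeta_\sigma F=kt^{k-1}g_\sigma\ \mbox{ in }\cP_{0,A},\qquad
\zeta_\sigma-\zeta_\tau=kt^{k-1}\xi_{\sigma\tau}\ \mbox{ in }\cP_{1,A}.$$
So $kt^{k-1}(g_\sigma,\xi_{\sigma\tau})$ is cohomologous to $(\partial_tF,0)$ in the complex $\cP_{1,A}\to\cP_{0,A}$.

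Let $a\geqslant\one$ and $\alpha=\nu(a)$. Contraction with the lift $\omega_a$ maps this complex to $\cF^{n-1}_{\alpha,A}\to\cF^n_{\alpha+1,A}$, whose first hypercohomology is $W_A(\alpha+1)$ by Lemma \ref{flat}. Let $o_a$ be the image of $o$ in $W(\alpha+1)$. Then, by Lemma \ref{hodge},
$$kt^{k-1}o_a=\partial_tF\,\omega_a=0\quad\mbox{in }W_A(\alpha+1).$$
This module is free, so $o_a=0$ for all $a$. By Assertion \ref{faith}, $o=0$. $\Box$

\subsection{Surfaces}

For $n=3$ we replace Assertion \ref{faith} by the following two results.

(S1) Every holomorphic one-parameter $\mu$-constant family of isolated singularities of functions on $\C^3$ is topologically trivial (\cite{openai}, main theorem).

(S2) Consider a deformation of a normal Gorenstein surface singularity over a reduced base, in which each fibre has a singularity homeomorphic to the central one. It admits a weak simultaneous resolution, that is, one whose reduced exceptional curve deforms locally trivially \cite{laufer}.

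\begin{theor}\label{surf}
If $\Sigma$ is as in Lemma \ref{exist}(2), then $\widehat S=\cD$, and this germ is smooth.
\end{theor}

\textsc{Proof.} Since $G$ is smooth, $\cD$ is smooth and lies in $\widehat S$. So it suffices to show that every Zariski tangent vector $g\in B$ of $S$ is tangent to $\cD$. This means that $(g,0)$ vanishes in $\Ob$. We work analytically near $E$, with meromorphic poles along $E$; by GAGA, this does not change the cohomology of polar parts.

\textit{Step 1: restriction to the surface.} Let $X\subset Y$ be the strict transform of $\{f=0\}$, and put $E_X=X\cap E$. In a chart, $X$ is given by $f/y_E^M=0$. By admissibility, it is smooth there and transversal to all strata of $\{y_E=0\}$. Thus $(X,E_X)$ is locally a quotient of $\C^2$, with one or two axes, by a finite abelian group. In particular, it is locally toric and log canonical. The divisor $K_Y+E+X$ has the concave support function $\psi_1$, so $K_X+E_X$ is nef by adjunction.

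Let $\cT$ be the sheaf of vector fields on $Y$ that have poles along $E$ and annihilate $f$. Let $\cT_\beta$ consist of those of order $\geqslant\beta$. Then $\Ob=H^1(\cT/\cT_0)$. In a chart, $\cT_0$ is a vector bundle that restricts to the logarithmic tangent bundle of $X$. This gives an exact sequence
$$0\to\cT/\cT_{-1}\xrightarrow{\ f\ }\cT/\cT_0\to T_X(*E_X)/T_X(-\log E_X)\to0.$$
Its first term is the kernel of the surjection $\bigoplus_iQ_{-\one_{\{i\}},-1}\to Q_{0,0}$, and so has $H^1=0$ by Lemma \ref{coh}(2,3). Hence $\Ob$ embeds in $H^1$ of the last term.

Solve $\xi f=g$ locally. The differences of the solutions, restricted to $X$, define the Kodaira--Spencer class $\kappa\in H^1(T_X(*E_X))$. The classes $\kappa$ and $(g,0)$ have the same image in $H^1$ of the last term. It remains to show that $\kappa$ comes from $H^1(T_X(-\log E_X))$.

\textit{Step 2: simultaneous resolution.} Any two points of a connected representative of $S$ are joined by a chain of discs. So (S1) and (S2) give a weak simultaneous resolution over $S$. After blowing up sections, its central fibre $(\tilde X,\tilde E)$ has simple normal crossings.

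Restrict the resolution to the tangent vector $g$, and trivialize it locally together with its exceptional curve. Differentiating the map to $\C^3$ gives local solutions of $\xi f=-g$ along $\tilde X$, whose differences are logarithmic vector fields. The space $H^1(T(*E))$ does not depend on the model of the surface. Thus $\kappa$ comes from $H^1(T_{\tilde X}(-\log\tilde E))$.

\textit{Step 3: comparison of the models.} On a common resolution, subtract the pullback of $K_X+E_X$ from that of $K_{\tilde X}+\tilde E$. The difference is anti-nef over $\tilde X$. Its direct image on $\tilde X$ is effective, because $(X,E_X)$ is log canonical. By the negativity lemma, the difference is effective.

It follows that each component of $E_X$ has log discrepancy zero for $(\tilde X,\tilde E)$, and so is obtained by blowing up nodes. Under such blow-ups the logarithmic tangent bundle pulls back to the logarithmic tangent bundle. We may therefore assume that $\tilde X$ dominates $X$, and hence its minimal resolution $(\hat X,\hat E)$.

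The bundle $T_{\tilde X}(-\log\tilde E)$ maps to the pullback of $T_{\hat X}(-\log\hat E)$. So $\kappa$ comes from $H^1(T_{\hat X}(-\log\hat E))$. Locally over $X$, the surface $\hat X$ is toric, and this bundle is $\mathcal O\oplus\mathcal O$ or $\mathcal O\oplus\mathcal O(H)$ for a non-compact invariant curve $H$. These summands are nef, so the first direct image on $X$ vanishes. Thus $\kappa$ comes from $H^1(T_X(-\log E_X))$. $\Box$

\subsection{Proofs of Theorem \ref{th1} and of the results of Section \ref{s1}}\label{ssproofs}

We have $\dim S=\dim B-\mu+\md f$ and $\dim\cD=\dim B-\ell+\dim G$.

\textsc{Proof of Theorem \ref{thn}.} The fan of Subsection \ref{ssstate} is admissible by Lemma \ref{exist}(1), and its function $\nu$ is that of $\Delta$. Part 1 follows from Assertion \ref{lower} and Lemma \ref{ob}(3). Part 2 follows from Theorem \ref{upper}. $\Box$

\textsc{Proof of Theorem \ref{th1}.} If $\one$ is interior to $\Delta$, then the geometric genus is zero (see \cite{saito1}). So $f$ is a simple singularity, its stratum is smooth, and both sides of the formula vanish.

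Otherwise take $\Sigma$ from Lemma \ref{exist}(2). By Theorem \ref{surf} and Lemma \ref{ob}(3), the stratum is smooth and $\md f=\mu-\ell+h^0=m$. The set $\cV$ may omit some facets of $\Delta$, but this does not affect $m$. Indeed, $m$ involves only the condition $\nu(a)\leqslant1$ at points $a\geqslant\one$. For either function $\nu$, this condition says that $a$ is not interior to $\Delta_\varepsilon$. $\Box$

\textsc{Proof for Example \ref{exsing}.} By Theorem \ref{thn}(2), we must show that $G_{\rm red}$ is singular.

We have $v_1+v_3=2v_0+2e_1$ and $v_2+v_4=2v_0+2e_1+2e_2$. So neither of these pairs lies in a cone of $\Sigma$. On the other hand, each of the pairs $v_1v_2$, $v_2v_3$, $v_3v_4$, $v_4v_1$ is exactly the set of minimal $v_j$ at some positive point $a$: take $a_1,a_2$ small, and adjust $a_3-a_4$ and $a_4-a_5$. Choose maximal cones $\sigma_{12},\sigma_{23},\sigma_{34},\sigma_{41}$ containing these pairs.

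Put $\xi=x_2\,\partial/\partial x_1$ and $\xi'=x_3x_4x_5\,\partial/\partial x_2$. The weight of $\xi$ is negative exactly on $v_1,v_3$, and that of $\xi'$ exactly on $v_2,v_4$. Their bracket commutes with both, and its weight is negative exactly on $v_1,\ldots,v_4$.

Let $a_\sigma$ and $b_\sigma$ be the indicators of $v_1\in\sigma$ and $v_2\in\sigma$. Put $\varphi_\sigma=\exp(a_\sigma s\xi)\exp(b_\sigma t\xi')$. If $a_\sigma\ne a_\tau$, then $\xi$ has order $\geqslant0$ on $\sigma\cap\tau$, and likewise for $b$ and $\xi'$. Hence
$$\varphi_\sigma\varphi_\tau^{-1}\in\exp\bigl(a_\sigma(b_\sigma-b_\tau)\,st\,[\xi,\xi']\bigr)K_{\sigma\cap\tau}.$$
So $s=0$ and $t=0$ give two formal arcs in $G_{\rm red}$.

The cocycle $a_\sigma(b_\sigma-b_\tau)[\xi,\xi']$ is the obstruction to extending the sum of their tangent vectors to second order. Along the cycle $\sigma_{12},\sigma_{23},\sigma_{34},\sigma_{41}$, its coefficients are $0,0,0,-1$. The field $[\xi,\xi']$ is non-zero in $\cP_1$ on these cones and on their consecutive intersections. For a coboundary, the coefficients would therefore add up to zero. Thus a tangent vector of $G_{\rm red}$ is obstructed, and $G_{\rm red}$ is singular. $\Box$

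\end{document}
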